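\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all,cmtip]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

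\title{The optimal exponent of relative algebraic $K$-theory
in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $p$ be a prime number. All rings in this paper are unital and
associative. If $I$ is a nilpotent ideal of a ring $A$ in which $p$ is
nilpotent, then the relative groups $K_q(A,I)$ are $p$-primary torsion
by a theorem of Weibel~\cite{weibel}, and Geisser and
Hesselholt~\cite[Thm.~A]{gh} proved that each has bounded exponent.
Land and Tamme~\cite[Thm.~D]{lt} showed that it suffices to assume that
a power of $p$ annihilates $I$, and Antieau, Mathew, Morrow, and
Nikolaus~\cite[Thm.~C]{ammn} lifted this to cyclotomic spectra. These
theorems do not say what the exponent is. We determine the best
possible bound for $\Fp$-algebras, in every degree and for every order
of nilpotence, and we give explicit bounds in the remaining cases.

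The groups $K_q(A,I)$ vanish for $q \leq 0$. So let $q$ and $m$ be
positive integers and put $i = \lceil q/2 \rceil$. For a real number
$x > 0$, we define
$$\begin{aligned}
\mu(x) & = \#\{ (l,n) \in \Z^2 \mid 1 \leq l \leq i,\;
x < lp^n \leq mx \}, \cr
\nu(x) & = \#\{ (l,n) \in \Z^2 \mid i/m < l \leq i,\; lp^n = x \},
\end{aligned}$$
and we set
$$e(q,m) = \begin{cases}
\max_x \mu(x) & (\text{$q$ odd}) \cr
\max_x (\mu(x) + \nu(x)) & (\text{$q$ even}).
\end{cases}$$

\begin{bigthm}\label{main}Let $A$ be an $\Fp$-algebra and let
$I \subset A$ be a two-sided ideal with $I^m = 0$. Then
$$p^{e(q,m)} \cdot K_q(A,I) = 0.$$
This is optimal: for all $q$ and $m$, there is such a pair for which
$K_q(A,I)$ has an element of order $p^{e(q,m)}$. If $q$ is odd, one may
take $A = \Fp[z]/(z^{mp^r})$ and $I = (z^{p^r})$ with $r$ large.
\end{bigthm}

If $m = p^k$, then the function $\mu$ is constant, and we find
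$$e(2i-1,p^k) = ki, \qquad
e(2i,p^k) = ki + \min\{k, 1 + \lfloor \log_p i \rfloor\}.$$
For example, if $I^p = 0$, then $p^{\lfloor q/2 \rfloor + 1}$
annihilates $K_q(A,I)$, and for no $q \geq 1$ does a smaller power
suffice for all pairs. In general, up to an error $O(\log i)$, the
number $\mu(x)$ is the sum of the lengths of the intervals
$[0,i] \cap p^n(x,mx]$. This sum is largest when $mx = i$. Hence, with
$k = \lfloor \log_p m \rfloor$,
$$\lim_{q \to \infty} \frac{e(q,m)}{q} =
\frac{1}{2}\Big( k + \frac{p}{p-1}\Big(1 - \frac{p^k}{m}\Big) \Big).$$
So, for $m \geq 2$, the optimal annihilator grows exponentially with
$q$. By contrast, the exponent of $K_q(\Fp[z]/(z^m),(z))$ grows at most
linearly~\cite{hm2}.

Our next result has the generality of the theorem of Land and Tamme.
We write $v_p$ for the $p$-adic valuation and put $f(q) = q + v_p(q!)$,
so that $f(q) < pq/(p-1)$.

\begin{bigthm}\label{mixed}Let $A$ be a ring, let $I \subset A$ be a
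two-sided ideal with $I^m = 0$, and let $N \geq 1$.

{\rm (i)} If $p^NI = 0$, then $p^c$ annihilates $K_q(A,I)$, where
$c = (N + \lceil \log_2 m \rceil - 1)f(q)$.

{\rm (ii)} If $p^NA = 0$, then the same holds with
$c = e(q,m) + (N-1)(f(q) + f(q+1))$.
\end{bigthm}

There is a similar refinement of the bi-relative theorem of Geisser
and Hesselholt~\cite[Thm.~C]{gh}.

\begin{bigthm}\label{birelative}Let $A \to B$ be a ring homomorphism
that carries the two-sided ideal $I \subset A$ isomorphically onto a
two-sided ideal of $B$. If $p^NA = 0$, then $p^{Nq} \cdot q!$
annihilates $K_q(A,B,I)$, for all $q \geq 1$.
\end{bigthm}

For fixed $m \geq 2$ and $N$, Thm.~\ref{main} shows that linear growth
of $c$ in $q$ cannot be avoided in Thm.~\ref{mixed}. We have not
determined the optimal exponent for rings that are not $\Fp$-algebras,
nor for the bi-relative groups.

Explicit information was previously available in special situations.
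These include graded rings, where Witt vectors act~\cite{weibel2}, low
degrees, where Brun~\cite{brun} compares $K$-theory with cyclic
homology, and Nil groups of finite groups~\cite{cpt}. For commutative
$\Fp$-algebras, the Frobenius endomorphism acts by $p^j$ on syntomic
cohomology of weight $j$~\cite{bms}. This suggests the value $ki$
above, but weights as large as $q$ contribute to $K_q(A,I)$, and an
associative algebra has no Frobenius endomorphism. The lower bound for
odd $q$ is a calculation of a kind first made by
Hesselholt~\cite{tower}.

The proof of Thm.~\ref{main} starts from Brun's filtration of
topological Hochschild homology by powers of the ideal. We express the
passage from a free algebra $R$ to $R/J^m$ as a pairing with a
universal object that depends only on $m$. For $R = \Fp[z]$, this gives
a form of the cofibration sequence of Hesselholt and
Madsen~\cite{hm2}. The point is that our version is natural for
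homomorphisms that do not preserve a grading. The universal objects are
described by the divided power lattices familiar from~\cite{bms} and
from the calculations of Speirs~\cite{speirs} and Sulyma~\cite{sulyma}.
We use them to invert the projection $R/J^m \to R/J$ up to a power of
$p$, in a range of degrees. A model in characteristic zero is the proof
by Cuntz and Quillen~\cite{cq} that periodic cyclic homology is
nil-invariant.

We write $\T$ for the circle group and $C_w \subset \T$ for the
subgroup of order $w$. Tensor products are derived, $S\langle M\rangle$
is the tensor algebra of an $S$-bimodule $M$, and $Y[n] = \Sigma^nY$.
A spectrum is $n$-connective if its homotopy groups vanish in degrees
less than $n$. We suppress $p$-completion from the notation.

\section{Filtered rings and topological cyclic homology}

We use $p$-typical cyclotomic spectra in the sense of Nikolaus and
Scholze~\cite{ns}. If a map of connective ring spectra is surjective
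with nilpotent kernel on $\pi_0$, then the cyclotomic trace identifies
its relative $K$-theory with its relative topological cyclic
homology~\cite[Thm.~7.0.0.2]{dgm}. The relative $K$-groups that occur
below have bounded exponent by~\cite{gh,lt}, so $p$-completion does not
change them.

Filtered spectra are indexed by $\Z$ and are multiplied by Day
convolution. The topological Hochschild homology $Y$ of a filtered ring
spectrum is a filtered cyclotomic spectrum, which means that the
Frobenius is a filtered map
$\varphi \colon F^wY \to (F^{pw}Y)^{tC_p}$. This construction is
symmetric monoidal and commutes with sifted colimits and with passage
to the associated graded; see~\cite[Appendix~A]{ammn}
and~\cite[Sect.~C.5]{hw}.

\begin{lemma}\label{connectivity}Let $Y$ be a filtered cyclotomic
spectrum such that the $F^wY$ are bounded below, with connectivity
tending to infinity. Then $\TC(F^1Y)$ has a filtration, finite in each
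degree, with quotients $\Sigma(\gr^wY)_{h\T}$, $w \geq 1$. In
particular, if these $\gr^wY$ are $n$-connective, then $\TC(F^1Y)$ is
$(n+1)$-connective.
\end{lemma}

\begin{proof}The functor $\TC$ lowers connectivity by at most one. The
Frobenius of $F^wY/F^{w+1}Y$ is null, since $pw \geq w+1$. So its
topological cyclic homology is the fiber of the canonical map from the
homotopy fixed points to the Tate spectrum.
\end{proof}

A \emph{polygonic spectrum} $L$ consists of spectra $L_w$ with
$C_w$-action, for $w \geq 1$, and $C_w$-equivariant maps
$\varphi \colon L_w \to L_{pw}^{tC_p}$; see~\cite{kmn}. We call $w$ the
weight. Polygonic spectra are tensored weightwise, and each gives a
cyclotomic spectrum
$$\Ind L = \bigoplus_{w \geq 1} \T_+ \wedge_{C_w} L_w.$$
The terms of weight greater than $w$ form a subobject $L^{>w}$, with
quotient $L^{\leq w}$.

Let $G$ be a connective, non-negatively graded ring spectrum with
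$G_0 = S$. Its cyclic bar construction is a sum indexed by the
simplices of the cyclic nerve of the monoid of non-negative integers.
For $w \geq 1$, the weight $w$ part of this nerve has realization
$\T \times_{C_w} \Delta^{w-1}$~\cite[Sect.~7.2]{hm1}. Hence,
$\THH(G)_w$ lies over $\T/C_w$ and is induced from the part $V_w(G)$
that lies over $\Delta^{w-1}$. A face of this simplex is a non-empty
subset $F \subset \Z/w\Z$. It cuts the circle $\mathbb{R}/w\Z$ into
arcs of lengths $w_1, \dots, w_r$, and
\begin{equation}\label{faces}
V_w(G) = \hocolim_F \,
\THH(S; G_{w_1} \otimes_S \dots \otimes_S G_{w_r}),
\end{equation}
where deleting a point of $F$ acts by multiplication. The Frobenius
covers the identification of the weight $w$ part of the nerve with the
$C_p$-fixed points of the weight $pw$ part, and this carries
$\Delta^{w-1}$ to $(\Delta^{pw-1})^{C_p}$. Thus $V(G)$ is a polygonic
spectrum and
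$$\THH(G) = \THH(S) \oplus \Ind V(G).$$
If $G$ is an algebra over a commutative ring $k$, then $V(G)$ is a
$\THH(k)$-module. We write $G \circ G' \subset G \otimes G'$ for the
graded ring with terms $G_w \otimes G_w'$.

\begin{lemma}\label{segre}Let $G = S\langle M \rangle$ and suppose that
$G_0' = \Sph$. Then $V_w(G) = \THH(S;M^{\otimes w})$, and the map of
cyclotomic spectra
$$\bigoplus_{w \geq 1} \THH(G \circ G')_w \to
\bigoplus_{w \geq 1} \THH(G)_w \otimes \THH(G')_w$$
is obtained by applying $\Ind(V(G) \otimes -)$ to the inclusions
$V_w(G') \to \THH(G')_w$.
\end{lemma}

\begin{proof}For $G$, the diagram in~\eqref{faces} is constant, and it
is indexed by a contractible poset. The diagram for $G \circ G'$ is the
tensor product of this constant diagram and the diagram for $G'$. So
$V(G \circ G') \to V(G) \otimes V(G')$ is an equivalence. The map in
the statement covers the diagonal of the cyclic nerve. It is therefore
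induced by this equivalence, followed by the inclusion of the part that
lies over the diagonal of $\T/C_w \times \T/C_w$. The projection
formula completes the proof.
\end{proof}

We regard a sequence $B_0 \to B_1 \to \cdots$ as a filtered object with
$F^{-w}B = B_w$ and $F^wB = 0$, for $w > 0$. We call it an
\emph{increasing} object and write $\gr_wB = B_w/B_{w-1}$.

A \emph{tensor pair} $(R,J)$ is a pair isomorphic to
$(S\langle M \rangle,(M))$, where $S$ is an $\Fp$-algebra and $M$ is a
bimodule that is projective on each side. Maps of pairs need not
preserve the grading. We give $R$ the $J$-adic filtration and write $X$
for its filtered topological Hochschild homology. We note that
$J^a \otimes_R J^b = J^{a+b}$ and that $\gr R$ is naturally the tensor
algebra of $J/J^2$ over $R/J$.

\begin{prop}\label{square}Let $(R,J)$ be a tensor pair, let $B$ be a
connective increasing ring spectrum, and let $E = R \otimes B$. The
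following natural square is cartesian.
$$\xymatrix{
{ \THH(F^0E) } \ar[r] \ar[d] & { \THH(\gr^0E) } \ar[d] \cr
{ F^0\THH(E) } \ar[r] & { \gr^0\THH(E) } \cr
}$$
\end{prop}

\begin{proof}All four terms preserve sifted colimits in $B$. So we may
assume that $B$ is free on finitely many generators of degree $0$ and
of weights $a_l \geq 0$. Then $E$ is the tensor algebra over the
filtered ring $R$ of a sum of shifts of $R$, and
$$F^0E = R\big\langle {\textstyle\bigoplus_l} J^{a_l} \big\rangle,
\qquad
\gr^0E = S\big\langle {\textstyle\bigoplus_l} M^{\otimes a_l}
\big\rangle.$$
The formula of Lemma~\ref{segre} for a tensor algebra also holds for
filtered rings. It decomposes the square according to word length in
the generators. The part of length $n \geq 1$ is induced from $C_n$,
from a sum with one term for each word of length $n$. For a word of
total weight $a$, this term is
$$\xymatrix{
{ \THH(R;J^a) } \ar[r] \ar[d] & { \THH(S;M^{\otimes a}) } \ar[d] \cr
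{ F^aX } \ar[r] & { \gr^aX, } \cr
}$$
and the part of length $0$ is this square with $a = 0$. To check that
it is cartesian, we choose a grading $R = S\langle M \rangle$. The
left-hand terms are then concentrated in weights at least $a$, and the
horizontal maps are the projections onto weight $a$. So we must show
that $\THH(R;J^a) \to \THH(R)$ is an equivalence in weights greater
than $a$. The resolution
$R \otimes_S M \otimes_S R \to R \otimes_S R \to R$ identifies its
cofiber $\THH(R;R/J^a)$ with the cofiber of
$$\THH(S; M \otimes_S R/J^a) \to \THH(S;R/J^a).$$
Both terms are concentrated in weights at most $a$.
\end{proof}

Let $T = \THH(\Fp)$. An increasing cyclotomic $T$-module $U$ has
Frobenius maps $U_w \to U_{pw}^{tC_p}$. We define the cyclotomic
spectrum
$$\langle X,U \rangle = F^0(X \otimes_T U).$$
By restricting the group actions, we also obtain from $U$ a cofibration
sequence of polygonic $T$-modules
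$$U_- \to U \to \gr U,$$
whose terms in weight $w \geq 1$ are $U_{w-1}$, $U_w$, and $\gr_wU$.
With $V = V(\gr R)$, the projection from $F^0$ to $\gr^0$ is a natural
map
\begin{equation}\label{projection}
\langle X,U \rangle \to (\gr^0X \otimes_T U_0) \oplus
\Ind(V \otimes_T \gr U).
\end{equation}

For $a \geq 1$, let $B^a$ be the increasing ring spectrum with
$B_w^a = \Sph$, for $w < a$, and $B_w^a = 0$, for $w \geq a$. Its Rees
algebra is $\Sph[\tau]/(\tau^a)$. Its associated graded is the square
zero extension $\Sph \oplus \Sph[1]$, with the second summand in weight
$a$. We put
$$U^a = T \otimes \THH(B^a), \qquad H^a = T \otimes V(\gr B^a),$$
and we let $Z^a$ be the cofiber of the inclusion $H^a \to \gr U^a$.
Since $\gr_wU^a = \T_+ \wedge_{C_w} H_w^a$ and $\T/C_w$ is a circle, we
have $Z^a \simeq \Sigma H^a$. By~\eqref{faces}, $Z_w^a$ vanishes unless
$a$ divides $w$, and
\begin{equation}\label{Z}
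Z_{aj}^a = T \otimes \big( (C_{aj})_+ \wedge_{C_j}
S^{\mathbb{C}[C_j]} \big).
\end{equation}
Its Frobenius is induced by that of $T$ and by the inclusion of the
$C_p$-fixed points of the spaces on the right-hand side.

\begin{cor}\label{sequence}For a tensor pair $(R,J)$, there is a
cofibration sequence
$$\THH(R/J^a) \to \langle X,U^a \rangle \to \Ind(V \otimes_T Z^a)$$
of cyclotomic spectra, where the second map is induced
by~\eqref{projection}. It is natural in the pair and for the maps
$B^b \to B^a$, $b \geq a$. The first map is a map under $\THH(R)$ and
over $\gr^0X = \THH(R/J)$.
\end{cor}

\begin{proof}For $E = R \otimes B^a$, we have $F^0E = R/J^a$ and
$\gr^0E = \gr R \circ \gr B^a$. Lemma~\ref{segre} identifies the
cofiber of the right-hand vertical map in Prop.~\ref{square} with
$\Ind(V \otimes_T Z^a)$.
\end{proof}

\section{Modules over the topological Hochschild homology of $\Fp$}

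We recall from~\cite[Sect.~IV.4]{ns} that
$$\pi_*T^{h\T} = \Zp[\sigma,t]/(\sigma t - p) \subset
\pi_*T^{t\T} = \Zp[t^{\pm1}],$$
with $\sigma$ of degree $2$ and $t$ of degree $-2$, and that
$\varphi(t)$ is a unit multiple of $pt$. Moreover,
$\varphi \colon T \to T^{tC_p}$ is a connective cover, and its fiber
has homotopy groups in degrees at most $-3$. The ring $\pi_*T^{hC_j}$
is the quotient of $\pi_*T^{h\T}$ by $jt$. So it is concentrated in
even degrees, and
$$\pi_{2n}T^{hC_j} = (\Zp/pj) \cdot \sigma^n \qquad (n \geq 0).$$
For a complex representation $\lambda$, there is an equivariant Thom
equivalence between $T \otimes S^{\lambda}$ and
$T[2\dim_{\mathbb{C}}\lambda]$. We use the identifications
$(Y^{tC_p})^{h\T} \simeq Y^{t\T}$ and
$(Y^{tC_p})^{hC_w} \simeq Y^{tC_{pw}}$, valid after $p$-completion for
$Y$ bounded below~\cite[Lemmas~II.4.1 and~II.4.2]{ns}.

Let $d$ be a non-decreasing function from the non-negative integers to
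themselves with $d(0) = 0$, and put
$$h(w) = \sum_{n \geq 1} d(\lfloor w/p^n \rfloor),
\qquad \text{so that} \quad h(pw) = h(w) + d(w).$$
An increasing cyclotomic $T$-module $U$ is \emph{of type $d$} if
$U_0 = T$, if $U_w \simeq T[2d(w)]$ equivariantly, and if the image of
$1$ in $\pi_0U_w^{h\T}$ is $p^{h(w)}t^{d(w)}g_w$, for some generator
$g_w$. We may then identify $\pi_*U_w^{h\T}$ with the
$\pi_*T^{h\T}$-submodule of $\Qp[t^{\pm1}]$ generated by
$$g_w = p^{-h(w)}t^{-d(w)}.$$
The maps in the sequence become inclusions, and the Frobenius becomes
the restriction of the endomorphism $\varphi$ of $\Qp[t^{\pm1}]$. In
particular, $\varphi(g_w)$ is a unit multiple of a power of $t$ times
$g_{pw}$.

A map between such modules has \emph{degree $p^c$} if it is
multiplication by $p^c$ in weight $0$. If the types are $d$ and $d'$,
then it is necessarily given by
\begin{equation}\label{formula}
g_w \mapsto p^{c + \delta(w)}\sigma^{d(w)-d'(w)}g_w', \qquad
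\delta(w) = \sum_{n \geq 0} (d'-d)(\lfloor w/p^n \rfloor).
\end{equation}

\begin{lemma}\label{existence}Modules of every type exist. Let $U$ and
$U'$ be of types $d$ and $d'$. If $d \leq d'$, then there is a map
$U \to U'$ of degree $1$. If $d \geq d'$ and $c + \delta(w) \geq 0$,
for all $w$, then there is a map $U \to U'$ of degree $p^c$.
\end{lemma}

\begin{proof}The submodules generated by the $g_w$ increase with $w$,
so they define a sequence $U$ of equivariant $T$-modules. Let $Y$ be
any sequence of equivariant $T$-modules with $\pi_*Y_w^{h\T}$
concentrated in even degrees. The spectrum of maps of sequences from
$U$ to $Y$ is the fiber of a map
$$\prod_w Y_w^{h\T}[-2d(w)] \to \prod_w Y_{w+1}^{h\T}[-2d(w)].$$
Hence, a homotopy class of maps of sequences is the same as a
compatible family of maps of homotopy groups. For
$Y_w = U_{pw}^{tC_p}$, this provides the Frobenius of $U$. For
$Y = U'$, it provides the maps in the statement, since the hypotheses
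make the coefficient in~\eqref{formula} an element of $\pi_*T^{h\T}$.
For $Y_w = (U_{pw}')^{tC_p}$, it shows that these maps commute with the
Frobenius up to homotopy.
\end{proof}

\begin{lemma}\label{type}The module $U^a$ is of type
$d(w) = \lfloor w/a \rfloor$, and the map of polygonic modules
$U^1 \to Z^1$ is an equivalence.
\end{lemma}

\begin{proof}The Rees module of $U^a \otimes_T \Fp$ is the Hochschild
homology of $\Fp[\tau]/(\tau^a)$ over $\Fp[\tau]$. This is a divided
power algebra over $\Fp[\tau]/(\tau^a)$ on a class of degree $2$ and
weight $a$. So $U_w^a$ is a free $T$-module on one class of degree
$2\lfloor w/a \rfloor$, and by evenness, this class lifts to the
homotopy fixed points.

If $a$ does not divide $w$, then $\gr_wU^a = 0$. If $w = aj$, then the
map $U_{w-1}^a \to U_w^a$ is multiplication by $\alpha t$ with
$\alpha \in \Zp$. Its cofiber is $\T_+ \wedge_{C_j} T[2j-1]$, whose
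Tate spectrum is a shift of $T^{tC_j}$. Hence, $\Zp/\alpha \cong
\Zp/j$. It follows that $1$ maps to $d(w)!\,t^{d(w)}$ times a
generator, and $v_p(d(w)!) = h(w)$.

Finally, $U_w^1$ and $Z_w^1$ are both equivalent to $T[2w]$. The maps
$U_w^1 \to \gr_wU^1 \to Z_w^1$ are injective on $\pi_{2w}$, since
$U_{w-1}^1 \to U_w^1$ is zero on homotopy groups and $H_w^1$ has
homotopy groups in odd degrees. So their composite is an equivalence.
\end{proof}

We call a polygonic $T$-module $L$ \emph{even of dimension $d$}, for a
non-decreasing function $d$, if each $L_w$ is a finite sum of modules
$T[2d(w)] \wedge (C_w/C)_+$ and the maps
$T^{tC_p} \otimes_T L_w \to L_{pw}^{tC_p}$ are equivalences. It has
\emph{rank one} if $L_w \simeq T[2d(w)]$, for all $w$. If $U$ is of
type $d$, then $U$ is even of rank one, and so is $U_-$, since
$h(pw-1) = h(w-1) + d(w-1)$. By~\eqref{Z}, the modules $Z^a$ and
$\Sigma^{-1}H^a$ are even, of dimensions $\lfloor w/a \rfloor$ and
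$\lfloor (w-1)/a \rfloor$. For every even module $L$,
\begin{equation}\label{segal}
\text{the fiber of $\varphi \colon L_w^{hC_w} \to L_{pw}^{tC_{pw}}$ has
homotopy in degrees $\leq 2d(w)-3$.}
\end{equation}
The spectrum $\map(L,L')$ of maps of polygonic $T$-modules is the
equalizer of the two maps
$$\prod_w \map_T(L_w,L_w')^{hC_w} \rightrightarrows
\prod_w \map_T(L_w,(L_{pw}')^{tC_p})^{hC_w}$$
defined by the two Frobenius maps.

\begin{lemma}\label{maps}Let $L$ be even of rank one and dimension $d$,
and truncate all polygonic modules to weights at most $mi$.

{\rm (i)} If $L'$ is bounded below, then $\map(L,L')$ has a finite
filtration with quotients $(L_w')_{hC_w}[-2d(w)]$.

{\rm (ii)} If $d(mj) \geq j$, for $1 \leq j \leq i$, then
$\pi_1\map(L,Z^m) = 0$, and evaluation in the weights $mj$ gives an
isomorphism
$$\pi_0\map(L,Z^m) \cong \prod_{i/p < j \leq i}
(\Zp/pj) \cdot \sigma^{d(mj)-j}.$$
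\end{lemma}

\begin{proof}For~(i), we filter $L'$ by weight. Suppose that $L'$ is
concentrated in weight $w$. If $p$ divides $w$, then $\map(L,L')$ is a
shift of the fiber of
$\can \colon (L_w')^{hC_w} \to (L_w')^{tC_w}$, because
$\varphi(g_{w/p})$ generates $\pi_*L_w^{tC_w}$. If $p$ does not divide
$w$, then the Tate term is absent, and homotopy fixed points agree with
homotopy orbits.

For~(ii), we filter $L$ by weight. A weight $w$ with $pw \leq mi$
contributes the fiber in~\eqref{segal} for $Z^m$, shifted by $-2d(w)$.
This is zero, if $m$ does not divide $w$, and has homotopy in degrees
at most $-3$, otherwise. The remaining weights contribute the product
of the spectra $T^{hC_j}[2j-2d(mj)]$ with $i/p < j \leq i$.
\end{proof}

\section{The relative theorem}

In this section, we prove the upper bound in Thm.~\ref{main}. We may
assume that $m \geq 2$. The forgetful functor from pairs $(A,I)$ to
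pairs of sets has a left adjoint. Its values are free $\Fp$-algebras
with the ideal generated by some of the generators, and these are
tensor pairs. Let $(R[-],J[-]) \to (A,I)$ be the associated simplicial
resolution. It is a weak equivalence on both the rings and the ideals.
From now on, $X$, $V$, and $Y^a$ denote the geometric realizations of
the objects $X$, $V$, and $\THH(R/J^a)$ attached to this resolution.
Then $X$ and $V$ are connective, and
$$F^0X = \THH(A), \qquad \gr^0X = Y^1 = \THH(A/I).$$

For an increasing module $U$ with $U_0 = T$ and for a polygonic module
$L$, we define
$$\Phi(U) = \TC(\langle X, U/U_0 \rangle), \qquad
\Psi(L) = \TC(\Ind(V \otimes_T L)).$$
Here $\langle X,U/U_0 \rangle$ is the cofiber of
$\THH(A) \to \langle X,U \rangle$. The two components
of~\eqref{projection} therefore give maps
$$\epsilon \colon \Phi(U) \to \Sigma K(A,I), \qquad
\gamma \colon \Phi(U) \to \Psi(\gr U).$$
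The map $\gamma$ is natural in $U$. For a map $\beta$ of degree $p^c$,
we have $\epsilon\beta = p^c\epsilon$.

We apply Lemma~\ref{connectivity} to the filtrations by the subobjects
of $U$ and $L$ that vanish below a given weight. The quotients are
$\gr^wX \otimes_T U_w$ and $\T_+ \wedge_{C_w} (V_w \otimes_T L_w)$. So
$\TC(\langle X,U \rangle)$ and $\Psi(L)$ are $(n+1)$-connective,
provided that $U_0 = 0$ and that the $U_w$ and $L_w$ are
$n$-connective, with connectivity tending to infinity.

\begin{lemma}\label{reduction}Let $\zeta_a$ be the composite
$\Phi(U^a) \to \Psi(\gr U^a) \to \Psi(Z^a)$. On homotopy groups,
$\epsilon$ maps the kernel of $\zeta_1$ onto $\pi_*\Sigma K(A,I)$ and
maps the kernel of $\zeta_m$ to zero.
\end{lemma}

\begin{proof}By Cor.~\ref{sequence}, the fiber of $\zeta_a$ is
$\TC(Y^a/\THH(A))$, and the restriction of $\epsilon$ to this fiber is
induced by $Y^a \to Y^1$. For $a = 1$, it is an equivalence. Since
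$I^m = 0$, the augmentation $R[-] \to A$ factors through
$R[-]/J[-]^m$. Hence, $Y^m \to Y^1$ factors through $\THH(A)$, as a map
under $\THH(A)$. So the restriction is null, for $a = m$.
\end{proof}

\begin{proof}[Proof of the upper bound in Thm.~\ref{main}]Let
$c = e(q,m)$. For $k = i$ and $k = i+1$, we choose a module $Q^k$ of
type
$$d_k(w) = \max\{ \min\{w,k\}, \lfloor w/m \rfloor \}.$$
By Lemmas~\ref{existence} and~\ref{type}, there are maps
$Q^i \to Q^{i+1} \to U^1$ of degree $1$. We call their composite
$\alpha$. Next, $d_i(\lfloor y \rfloor) - \lfloor y/m \rfloor$ is the
number of integers $l \leq i$ with $y/m < l \leq y$. Hence,
\begin{equation}\label{count}
\sum_{n \geq 0} \big( d_i(\lfloor w/p^n \rfloor) -
\lfloor w/mp^n \rfloor \big) \leq \mu(w/m) \leq c
\qquad (w \geq 1),
\end{equation}
and there is a map $\beta \colon Q^i \to U^m$ of degree $p^c$.

Let $\xi \in K_q(A,I)$. By Lemma~\ref{reduction}, there is a class
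$\xi_1 \in \pi_{q+1}\Phi(U^1)$ with $\epsilon\xi_1 = \xi$ and
$\zeta_1\xi_1 = 0$. The cofiber of $\alpha$ vanishes in weights at most
$i$. In the other weights, it is $(2i+1)$-connective, with connectivity
tending to infinity. Since $q + 1 \leq 2i+1$, we can therefore write
$\xi_1 = \alpha\xi'$ with $\xi' \in \pi_{q+1}\Phi(Q^i)$. Then
$\epsilon\beta\xi' = p^c\xi$. By Lemma~\ref{reduction}, it remains to
prove that $\zeta_m\beta\xi' = 0$.

The module $Z^m$ is $(2i+2)$-connective in weights greater than $mi$.
So we may truncate all polygonic modules to weights at most $mi$, and
we do so for the rest of the proof. In these weights,
$d_k(w) = \min\{w,k\}$. Put $D = \gr Q^i$, and let
$$Z^1 \xleftarrow{\;\theta_1\;} D \xrightarrow{\;\theta_m\;} Z^m$$
be the maps induced by $\alpha$ and $\beta$. The class
$\eta = \gamma\xi' \in \pi_{q+1}\Psi(D)$ satisfies $\theta_1\eta = 0$,
and we must show that $\theta_m\eta = 0$.

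Suppose first that $q = 2i-1$. The class $\eta$ lifts to
$\pi_{2i}\Psi(P)$, where $P$ is the fiber of $\theta_1$. Since $\alpha$
is an equivalence in weights at most $i$, Lemma~\ref{type} gives
$$P^{\leq i} \simeq (H^1)^{\leq i} \simeq \Sigma^{-1}(Z^1)^{\leq i}
\simeq \Sigma^{-1}(Q^i)^{\leq i}.$$
For $w > i$, the module $P_w$ is $2i$-connective and
$Q_w^i = T[2i]$. So $\map(Q^i,P^{>i})$ is connective by
Lemma~\ref{maps}(i), and the displayed equivalence lifts to a map
$\Sigma^{-1}Q^i \to P$. Its cofiber is $2i$-connective. Hence, $\eta$
lifts further to $\pi_{2i}\Psi(\Sigma^{-1}Q^i)$. But every map
$\Sigma^{-1}Q^i \to Z^m$ is null by Lemma~\ref{maps}(ii). So
$\theta_m\eta = 0$.

Suppose next that $q = 2i$. Let $L$ be the cofiber of
$Q^{i+1} \to U^1 \simeq Z^1$. It vanishes in weights at most $i$ and is
$(2i+2)$-connective. By Lemma~\ref{maps}(i), the spectra $\map(Q^i,L)$
and $\map(Q_-^i,L)$ are $2$-connective. So $\map(D,L)$ is
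$1$-connective, and $\theta_1$ lifts to a map
$$\rho \colon D \to Q^{i+1}.$$
Since $\pi_1\map(Q^i,L) = 0$, the restriction of $\rho$ along
$Q^i \to D$ is homotopic to the given map $Q^i \to Q^{i+1}$. Moreover,
$\Psi(L)$ is $(2i+3)$-connective, so $\rho\eta = 0$. Thus it suffices
to show that $\theta_m$ factors through $\rho$.

We have $\min\{mj-1,i\} \geq j$, for $1 \leq j \leq i$. So
Lemma~\ref{maps}(ii) applies to $Q_-^i$ and shows that
$\pi_0\map(D,Z^m) \to \pi_0\map(Q^i,Z^m)$ is injective. It is therefore
enough to prove that the restriction of $\theta_m$ to $Q^i$ lies in the
image of
$$\pi_0\map(Q^{i+1},Z^m) \to \pi_0\map(Q^i,Z^m).$$
By Lemma~\ref{maps}(ii), both groups are products of the groups
$\Zp/pj$ with $i/p < j \leq i$. By~\eqref{formula}, the map multiplies
the $j$th factor by $p^{\delta}$, where $\delta$ is the number of
$n \geq 0$ with $mj/p^n \geq i+1$. Now
$$\min\{\delta, v_p(j)+1\} =
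\#\{ 0 \leq n \leq v_p(j) \mid j/p^n > i/m \} = \nu(j),$$
so the image consists of the families whose $j$th component is
divisible by $p^{\nu(j)}$. On the other hand, the restriction of
$\theta_m$ is the composite of $\beta$ and $U^m \to Z^m$.
By~\eqref{formula} and~\eqref{count}, its $j$th component is divisible
by $p^{c-\mu(j)}$. Since $c \geq \mu(j) + \nu(j)$, this proves the
upper bound.
\end{proof}

\section{Optimality of the relative theorem}

In this section, polygonic modules are not truncated, and
$\Psi(L) = \TC(\Ind L)$. If the $L_w$ are bounded below, with
connectivity tending to infinity, then the formula of Nikolaus and
Scholze gives $\Psi(L) = \Sigma\map(T,L)$. This spectrum is a product
indexed by the \emph{chains} $\{w_0p^n \mid n \geq 0\}$ with $w_0$
prime to $p$. We will always work on the factor of a single chain.

\begin{lemma}\label{topweight}Let $L$ be even of unbounded dimension
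$d$. Then $\Psi(L)$ has homotopy groups in odd degrees only, and
$\pi_{2i-1}\Psi(L) = \pi_{2i-2}L_w^{hC_w}$, where $w$ is the largest
weight in the chain with $d(w) < i$. If there is no such weight, the
group is zero.
\end{lemma}

\begin{proof}By Lemma~\ref{connectivity}, the weights with
$d(w) \geq i$ do not affect $\pi_{2i-1}$ or $\pi_{2i}$. We discard them
and filter the source of $\map(T,L)$ by weight. By~\eqref{segal}, only
the largest remaining weight contributes to its homotopy groups in
degrees $2i-2$ and $2i-1$.
\end{proof}

Let $W^a$ be the fiber of $U^a \to Z^a$. It is also the cofiber of a
map $\Sigma^{-1}H^a \to U_-^a$. If $G = S\langle M \rangle$ is the
graded ring of a tensor pair, then the filtration of $X$ splits, and
Cor.~\ref{sequence} gives
\begin{equation}\label{graded}
K(G/(M)^a,(M)) \simeq \Psi(V(G) \otimes_T W^a).
\end{equation}
This is natural for graded homomorphisms and for the projections as
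$a$ varies. For $G = \Fp[z]$, we have $V(G) = T$.

We fix $m \geq 2$ and a positive element $x \in \Z[1/p]$. We let
$a = p^r$ and $b = ma$, and we work on the chain $w_n = w_0p^n$ that
contains $bx$. The integer $w_0$ does not depend on $r$. Put
$$\Delta = \#\{ (l,n) \in \Z^2 \mid 1 \leq l \leq i,\;
x \leq lp^n \leq mx \}.$$

\begin{lemma}\label{kernel}For $r$ large, the group
$\pi_{2i-1}\Psi(U_-^b)$ is cyclic of order $p^s$ with $s \geq \Delta$,
and its image in $\pi_{2i-1}\Psi(W^a)$ has order $p^{s-\Delta}$.
\end{lemma}

\begin{proof}Since $\pi_{2i}\Psi(Z^a) = 0$, we may compute the image
in $\pi_{2i-1}\Psi(U^a)$ instead. Put
$d_n = \lfloor (w_n-1)/b \rfloor$ and $d_n' = \lfloor w_n/a \rfloor$.
Let $s$ and $s'$ be the numbers of $n \geq 0$ with $d_n < i$ and
$d_n' < i$, respectively. For $r$ large, we have $w_0 < a$ and
$$\Delta = \sum_{n \geq 0} \big( \min\{i,d_n'\} - \min\{i,d_n\} \big)
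\leq s.$$
By Lemma~\ref{topweight}, the two groups are cyclic of orders $p^s$ and
$p^{s'}$. A generator of the first has components
$u_n \in (\Z/p^{n+1}) \cdot \sigma^{i-1-d_n}$, for $n < s$, where
$u_{s-1}$ is a generator and $\varphi(u_n) = \can(u_{n+1})$. The map
$\varphi$ is an isomorphism and $\can(\sigma) = pt^{-1}$. So
$u_{s'-1}$ is a generator multiplied by $p$ to the power
$\sum_{s' \leq n < s}(i-1-d_n)$. As in~\eqref{formula}, the map
$U_-^b \to U^a$ multiplies this component by $p$ to the power
$\sum_{n < s'}(d_n'-d_n)$. The two exponents add up to
$\Delta - s + s'$, and the lemma follows.
\end{proof}

In even degrees, we need non-commutative examples. They are provided
by the mapping cone construction of Wagoner~\cite{wagoner}.

\begin{lemma}\label{cone}Let $(A,I) \to (A',I')$ be a map of pairs of
$\Fp$-algebras with $I^m = 0$ and $(I')^m = 0$. The cofiber of
$K(A,I) \to K(A',I')$ is equivalent to $K(A'',I'')$, for some
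$\Fp$-algebra $A''$ and ideal $I''$ with $(I'')^m = 0$.
\end{lemma}

\begin{proof}Let $CA$ and $SA = CA/M_{\infty}(A)$ be the cone and the
suspension of $A$, so that $K(CA) \simeq 0$ and
$K(SA) \simeq \Sigma K(A)$. Put $A'' = CA' \times_{SA'} SA$. The ideal
$M_{\infty}(A')$ has local units and hence satisfies
excision~\cite{suslin}. So $K(A'')$ is the cofiber of
$K(A) \to K(A')$. The same construction for $A/I \to A'/I'$ yields a
quotient of $A''$, by an ideal $I''$ contained in $CI' \times SI$.
\end{proof}

\begin{proof}[Proof of the lower bound in Thm.~\ref{main}]Let
$A = \Fp[z]/(z^b)$ and $I = (z^a)$, with $r$ as in Lemma~\ref{kernel}.
By~\eqref{graded}, the spectrum $K(A,I)$ is the fiber of
$\Psi(W^b) \to \Psi(W^a)$.

Suppose that $q = 2i-1$. The function $\mu$ is constant on a small
interval to the right of each point. So we may choose $x$ such that
$\mu(x) = e(q,m)$ and such that $x$ is not of the form $lp^n$ with
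$1 \leq l \leq i$. Then $\Delta = e(q,m)$. The chain contains no weight
$bl$ with $l \leq i$, so $\pi_{2i-1}\Psi(\Sigma^{-1}H^b) = 0$. Hence,
$\pi_{2i-1}\Psi(U_-^b)$ injects into $\pi_{2i-1}\Psi(W^b)$. By
Lemma~\ref{kernel}, the kernel of
$\pi_{2i-1}\Psi(W^b) \to \pi_{2i-1}\Psi(W^a)$ has an element of order
$p^{\Delta}$. This element lifts to $K_q(A,I)$, as required.

Suppose that $q = 2i$, and choose $x$ with
$\mu(x) + \nu(x) = e(q,m)$. If $\nu(x) = 0$, then the odd case
suffices, since $K_{q-1}(A,I)$ is a summand of
$K_q(A[y^{\pm1}],I[y^{\pm1}])$. So we assume that $\nu(x) > 0$, and in
particular, that $x \in \Z[1/p]$. Let $\kappa$ be the number of
positive integers $l \leq i/m$ in $xp^{\Z}$. Then
$\Delta = e(q,m) + \kappa$.

Let $G$ be the path algebra over $\Fp$ of the oriented cycle with $b$
vertices. Then $\Gamma = V(G)$ is even of dimension $0$, with
$\Gamma_w = T \wedge (C_w/C_{w/b})_+$, if $b$ divides $w$, and
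$\Gamma_w = 0$, otherwise. The homomorphism $\Fp[z] \to G$ that takes
$z$ to the sum of the arrows induces the diagonal $T \to \Gamma_w$. For
$k = a$ and $k = b$, let $\Theta^k$ be the cofiber of
$\Psi(W^k) \to \Psi(\Gamma \otimes_T W^k)$. By~\eqref{graded} and
Lemma~\ref{cone}, the fiber of $\Theta^b \to \Theta^a$ is a summand of
$K(A'',I'')$, for some pair with $(I'')^m = 0$. We will find an element
of order at least $p^{\Delta-\kappa}$ in its $2i$th homotopy group.

The spectrum $\Theta^b$ is the total cofiber of the square obtained by
applying $\Psi$ to
$$\xymatrix{
{ \Sigma^{-1}H^b } \ar[r] \ar[d] & { U_-^b } \ar[d] \cr
{ \Gamma \otimes_T \Sigma^{-1}H^b } \ar[r] &
{ \Gamma \otimes_T U_-^b. } \cr
}$$
All four modules are even of dimension $\lfloor (w-1)/b \rfloor$. By
Lemma~\ref{topweight}, we may compute in the single weight $w = bj$,
where $j$ is the largest element of $xp^{\Z}$ with $j \leq i$. It is an
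integer, because $\nu(x) > 0$. Put $\Omega = C_w/C_j$. The map
$$\Sigma^{-1}\gr_wU^b = \T_+ \wedge_{C_j} T[2j-2] \to U_{w-1}^b$$
is onto in degree $2j-2$, so it is adjoint to an equivalence. Hence,
the top map of the square is, in weight $w$, the projection
$U_{w-1}^b \wedge \Omega_+ \to U_{w-1}^b$. Moreover,
$\Omega \times \Omega$ is a union of $b$ orbits, each of which projects
isomorphically onto both factors. Since all homotopy groups are in odd
degrees, $\pi_{2i}\Theta^b$ is the middle homology of a complex
$$\Zp/pj \to \pi_{2i-1}\Psi(U_-^b) \oplus (\Zp/pj)^b \to \Zp/pj,$$
in which the maps into and out of each of the $b$ summands are
isomorphisms.

Let $u$ generate $\pi_{2i-1}\Psi(U_-^b)$. As $b \geq 2$, we can
complete $u$ to a cycle $(u,y)$ with $y_1 = 0$. A boundary with
$y_1 = 0$ is zero. So the class $\xi \in \pi_{2i}\Theta^b$ of this
cycle has order at least $p^s$. Up to sign, it maps to the image of $u$
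in $\pi_{2i-1}\Psi(W^b)$. We now consider the exact sequence
$$\pi_{2i}\Psi(\Gamma \otimes_T W^a) \to \pi_{2i}\Theta^a \to
\pi_{2i-1}\Psi(W^a).$$
By Lemma~\ref{kernel}, the image of $\xi$ in the right-hand group is
annihilated by $p^{s-\Delta}$. The left-hand group embeds in
$\pi_{2i-1}\Psi(\Gamma \otimes_T \Sigma^{-1}H^a)$. By
Lemma~\ref{topweight}, the latter is zero, if $\kappa = 0$. Otherwise,
it is a sum of copies of $\Zp/pl$, where $l$ is the largest integer in
$xp^{\Z}$ with $l \leq i/m$. In both cases, it is annihilated by
$p^{\kappa}$. It follows that $p^{s-\Delta+\kappa}\xi$ maps to zero in
$\pi_{2i}\Theta^a$. It therefore lifts to an element of order at least
$p^{\Delta-\kappa} = p^{e(q,m)}$ in $K_q(A'',I'')$.
\end{proof}

\section{Mixed characteristic and the bi-relative theorem}

\begin{prop}\label{squarezero}Let $I$ be a two-sided ideal of a ring
$A$ with $I^2 = 0$ and $pI = 0$. Then $p^{f(q)}$ annihilates
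$K_q(A,I)$.
\end{prop}

\begin{proof}Put $S = A/I$ and give $A$ the $I$-adic filtration. Then
$F^w\THH(A)$ is $(w-1)$-connective, since it is the realization of a
simplicial connective spectrum that vanishes below simplicial degree
$w-1$. By Lemma~\ref{connectivity} and~\eqref{faces}, the spectrum
$K(A,I)$ has a filtration with quotients
$\THH(S;(\Sigma I)^{\otimes w})_{hC_w}$. Only those with $w \leq q$
contribute to $K_q(A,I)$, and $f(q) = \sum_{w \leq q}(1+v_p(w))$. By
passing to the Sylow subgroup of $C_w$, we are reduced to the following
claim. If multiplication by $p$ is null on the bimodule $M$, and if
$Y = \THH(S;M^{\otimes p^n})$, then $p^{n+1}$ annihilates the homotopy
groups of $Y_{hC_{p^n}}$.

We argue by induction on $n \geq 0$. The null map
$p \colon M \to M$ induces on $Y$ the action of the equivariant map
$p^{\otimes p^n} \colon \Sph \to \Sph$. This map is the class in the
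Burnside ring of the set of functions from $C_{p^n}$ to a set with $p$
elements, and this set has exactly $p$ fixed points. Hence,
multiplication by $-p$ on $Y_{hC_{p^n}}$ is a sum of maps that factor
through spectra $Y_{hC_{p^l}}$ with $l < n$. By the inductive
hypothesis, applied to $M^{\otimes p^{n-l}}$, the homotopy groups of
these spectra are annihilated by $p^n$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{mixed}]For~(i), let $I_s$ be the sum
of the ideals $p^aI^{2^b}$ with $a + b = s$. Then $I_0 = I$ and
$pI_s + I_s^2 \subset I_{s+1} \subset I_s$, and $I_s = 0$, for
$s = N + \lceil \log_2 m \rceil - 1$. We apply Prop.~\ref{squarezero}
to each of the pairs $(A/I_{s+1},I_s/I_{s+1})$.

For~(ii), the same argument with the ideals $p^sA$ shows that
$p^{(N-1)f(q)}$ annihilates $K_q(A,pA)$, for every $\Z/p^N$-algebra
$A$. Put $J = I + pA$. The statement follows from Thm.~\ref{main} and
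the exact sequences
$$\begin{aligned}
K_q(A,pA) & \to K_q(A,J) \to K_q(A/pA,J/pA), \cr
K_{q+1}(A/I,p(A/I)) & \to K_q(A,I) \to K_q(A,J),
\end{aligned}$$
since $(J/pA)^m = 0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{birelative}]The main theorem of Land
and Tamme~\cite{lt} provides a connective ring spectrum $C$ with
$\pi_0C = B/I$ such that $K(A)$ is the pull-back of
$K(A/I) \to K(C) \leftarrow K(B)$. It follows that $K_q(A,B,I)$ is the
$(q+1)$st homotopy group of the fiber of $K(C) \to K(\pi_0C)$.

We filter $C$ by its connective covers. Then $F^w\THH(C)$ is
$w$-connective. The graded ring spectrum $G = \gr C$ is determined by
the graded ring $\pi_*C$, so it is a $\Z/p^N$-algebra. By
Lemma~\ref{connectivity}, the fiber in question has a filtration with
quotients $\Sigma V_w(G)_{hC_w}$, and only those with $w \leq q$
contribute in degree $q+1$. If $n = v_p(w)$, then $V_w(G)_{hC_w}$ is a
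retract of $V_w(G)_{hC_{p^n}}$, which is a module over
$\TR^{n+1}(\Z/p^N;p)$. By~\cite[Thm.~F]{hm1}, its homotopy groups are
modules over the ring of Witt vectors $W_{n+1}(\Z/p^N)$, which has
characteristic $p^{N+n}$. The product of the numbers $p^{N+v_p(w)}$,
for $1 \leq w \leq q$, divides $p^{Nq} \cdot q!$, and the theorem
follows.
\end{proof}

\end{document}
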